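# Mean-field avalanches at finite strain: exact distribution, cutoff and self-averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a mean-field glass responds to strain through jumps, or static avalanches, whose statistics is encoded in a Derrida-Ruelle cascade. We solve this problem at finite strain. The joint distribution of the energy jumps at any number of strains is a Brownian average of the solution of a single Parisi equation. The closed formula of Franz and Spigler turns out to be a strict lower bound on the distribution function, exact only to first order in the strain. At jamming we prove their exponent $\tau=(3+\theta)/(2+\theta)$ and obtain the universal scaling function. Its power law ends in an essential singularity with exponent $2/(1+\theta)$ and an explicit constant. In the denser phase the avalanche exponent is given by the lowest eigenvalue of a Schrödinger operator, and it changes sign at a finite strain. We also prove that at jamming the histogram of a single sample is self-averaging.

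## 1. Introduction

The ground state of a disordered system does not follow an external perturbation smoothly. It stays in place until another minimum crosses it, and then it jumps. In mean-field glasses with full replica symmetry breaking (RSB) these *static avalanches* have power-law statistics, as expected of marginally stable systems [1]. Le Doussal, Müller and Wiese [2], extending work on Burgers turbulence and random manifolds [3,4], expressed the cumulants of the response through a multi-component Parisi equation. Solving it to first order in the field increment, they found the density of single avalanches, with exponent $\tau=1$ in the Sherrington-Kirkpatrick (SK) model. Franz and Spigler [5] recast the problem in terms of Derrida-Ruelle cascades and proposed a closed formula for the distribution of the energy jump caused by a finite strain.

Their main application was to soft spheres. At jamming the Parisi function diverges as $(1-q)^{-\mu}$, with $\mu=(3+\theta)/(4+2\theta)$, where $\theta\approx0.42311$ is the exponent of the small contact forces [6,7]. In the denser (UNSAT) phase $\mu=1/2$ [8]. They predicted $\tau=2\mu$, and similar exponents appear in simulations of quasi-static dynamics [5,9]. In both phases the number of avalanches per unit strain is infinite. Every strain step therefore contains infinitely many correlated avalanches, and its typical energy jump is out of reach of a first-order calculation.

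In this article we compute the law of the whole stress-strain curve exactly. The result confirms the exponent $2\mu$, but it corrects the formula of [5] at every finite strain, including in the region where most steps fall. As in [5], we take the cascade as the description of the low-lying states and the Parisi function as an input. All our results are proved within this model.

Section 2 defines the cascade, and Section 3 gives the exact distribution. Section 4 treats its asymptotic behavior at jamming and in the UNSAT phase. Section 5 deals with single samples and Section 6 with the shear modulus. The proofs are in the Appendix.

## 2. Derrida-Ruelle cascades and the jump variable

We measure the distance between two states by $t=1-q$, where $q$ is their overlap. A $k$-step cascade [10,11] is specified by heights $0=t_0<t_1<\dots<t_k=1$ and numbers $y_1>\dots>y_k>0$. The root is at height 1. A node at height $t_i$ has infinitely many children at height $t_{i-1}$. Relative to the parent, their energies $u$ form a Poisson process of intensity $e^{y_iu}du$, and their stresses $\xi$ are independent centered Gaussians of variance $\Delta_i=t_i-t_{i-1}$. The states $\alpha$ are the leaves, with energies $U_\alpha$ and stresses $\Sigma_\alpha$. The distance between two states is the height of their closest common ancestor.

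We set $y(t)=y_i$ on $(t_{i-1},t_i]$ and define a measure $\nu$ and a function $Y$ by

$$y(t)=\nu([t,1]),\qquad Y(t)=\int_0^ty=\int\min(t,t')\,\nu(dt').\tag{1}$$

Thus $\nu$ has mass $\nu_i=y_i-y_{i+1}$ at $t_i$, with $y_{k+1}=0$. In the notation of [5], $\nu=y'(q)dq$. A full-RSB system is described by a nonincreasing $y\ge0$ with $0<Y(1)<\infty$. It is defined as the limit of step functions that converge to $y$ in $L^1$, and we prove below that this limit exists.

At strain $h$ the energy of a state is $U_\alpha-h\Sigma_\alpha$. Here $h$ is the $\delta\gamma$ of [5], so the physical strain on $N$ particles is $h/\sqrt N$. The jump studied in [5] is $\Delta E=-D(h)$, where

$$D(h)=\max_\alpha\big[h(\Sigma_\alpha-\Sigma_{\rm gs})-(U_\alpha-U_{\rm gs})\big]\ge0\tag{2}$$

and gs is the unperturbed ground state. The function $D$ is convex, and its slope is the stress-strain curve.

The response is stationary in the strain, which is a form of the known stochastic stability of cascades [12]. Indeed, the map $(u,\xi)\mapsto(u-h\xi+\frac12y_ih^2\Delta_i,\ \xi-y_ih\Delta_i)$ preserves the intensity of the children. Hence the pairs $\big(U_\alpha-h\Sigma_\alpha+\frac12h^2Y(1),\ \Sigma_\alpha-hY(1)\big)$ form a copy of the original cascade. In particular the ground-state stress at strain $h$ is Gaussian with mean $hY(1)$, and

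$$\langle D(h)\rangle=\tfrac12h^2Y(1).\tag{3}$$

Throughout, brackets denote averages, $Z$ is a standard Gaussian variable, and $x_+=\max(x,0)$.

## 3. Approach

We condition on the stresses of the ancestors of the ground state. Measured from $\Sigma_{\rm gs}$, they form a standard Brownian path $W_t$. Given this path, the states that branch off at different heights contribute separate factors. Each factor is expressed through the solution $\Phi_g$ of the Parisi equation

$$\partial_t\Phi_g=\tfrac12\big[\partial_x^2\Phi_g+y(t)(\partial_x\Phi_g)^2\big],\qquad\Phi_g(0,x)=g(x).\tag{4}$$

**Result 1.** *Let $h_1,\dots,h_n$ be real, let $s_1,\dots,s_n>0$, and put $g(x)=\max\{0,\,h_1x-s_1,\dots,h_nx-s_n\}$. For every finite cascade, and in the full-RSB limit,*

$$\mathrm{Prob}\big[D(h_j)\le s_j\text{ for all }j\big]=\Big\langle\exp\Big[-\int\nu(dt)\,\Phi_g(t,W_t)\Big]\Big\rangle.\tag{5}$$

This determines the law of the entire curve $D$. The weight in (5) has the same form as the one that appears in the distribution of local fields of spin glasses [13,14].

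For a single strain we may take $h>0$ by symmetry. Writing $\Phi$ for the solution with $g(x)=hx_+$, we obtain

$$\mathcal R(s,h)\equiv\mathrm{Prob}[D(h)\le s]=\langle e^{-V}\rangle,\qquad V=\int\nu(dt)\,\Phi(t,W_t-s/h).\tag{6}$$

Two general properties follow. First, $\mathcal R$ is log-concave in $s$, so there is a density $\mathcal P=\partial_s\mathcal R$ on $s>0$. Second, the probability $\mathcal R(0,h)$ of not jumping is positive if and only if $\int\sqrt t\,\nu(dt)<\infty$.

We can now compare with [5]. In our notation their equation (3) reads

$$\mathcal R_{\rm FS}(s,h)=\exp\Big[-h\int\nu(dt)\big\langle(\sqrt{2t}\,Z+hY(t)-s/h)_+\big\rangle\Big].\tag{7}$$

Jensen's inequality and the bound (A2) on $\Phi$ give, for all $s,h>0$,

$$\mathcal R(s,h)\ge\exp\Big[-h\int\nu(dt)\big\langle(\sqrt{2t}\,Z+\tfrac12hY(t)-s/h)_+\big\rangle\Big]>\mathcal R_{\rm FS}(s,h).\tag{8}$$

Thus (7) results from (6) by moving the average into the exponent and overestimating $\Phi$. The first operation treats different branches as independent, although they share the path $W$. At fixed $s/h$, the two formulas agree to first order in $h$, where they reproduce [2], and they differ at second order. Because the inequality is strict, (7) also violates the sum rule (3).

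## 4. Asymptotic behavior

From now on we assume, as in [5], that near $t=0$ the measure $\nu$ has a density with

$$\nu(dt)/dt\sim\mu A\,t^{-\mu-1},\qquad\text{so that}\quad y(t)\sim At^{-\mu}.\tag{9}$$

### Jamming

**Result 2.** *Let $\frac12<\mu<1$ and $s_h=h(Ah)^{1/(2\mu-1)}$.*

*(a) As $h\to0$, for each $u>0$,*

$$\mathcal R(us_h,h)\to F_\mu(u)=\Big\langle\exp\Big[-\mu\int_0^\infty\frac{dt}{t^{1+\mu}}\,\phi_\mu(t,W_t-u)\Big]\Big\rangle,\tag{10}$$

*where $\phi_\mu$ solves (4) with $y=t^{-\mu}$ and $g=x_+$.*

*(b) For $s_h\ll s\ll h$,*

$$\mathcal P(s,h)\sim c_\mu A\Big(\frac sh\Big)^{-2\mu},\qquad c_\mu=\frac{2^{2\mu-1}\,\Gamma(\mu+\frac12)}{\sqrt\pi}.\tag{11}$$

*(c) As $s/s_h\to0$, uniformly in $0<h\le1$, both $-\log\mathcal R$ and $-\log(s_h\mathcal P)$ are asymptotic to*

$$K_\mu\Big(\frac{s_h}s\Big)^{\zeta},\qquad\zeta=\frac{2\mu-1}{1-\mu},\qquad K_\mu=\frac{\mu}{4(2\mu-1)}\Big(\frac{\mu}{2(1-\mu)}\Big)^{\zeta}.\tag{12}$$

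The function $F_\mu$ depends only on $\mu$. It is a distribution function on $(0,\infty)$, with the tails described by (b) and (c). At jamming $s_h\propto h^{3+\theta}$, and

$$\tau=\frac{3+\theta}{2+\theta}\approx1.413,\qquad\zeta=\frac2{1+\theta}\approx1.405,\qquad K_\mu\approx0.555 .$$

Part (b) establishes the power law and the window predicted in [5]. Part (c) differs from their prediction. Their asymptotic formula (5) has the cutoff exponent $2\mu-1\approx0.413$. Their full expression, our (7), does have the exponent $\zeta$ if its term $hY$ is kept. Its constant is then $(1-\mu)^{-\zeta}/(2\mu-1)$, which is about 24 times too large at jamming.

The cutoff has a simple origin. To avoid a jump larger than $s$, the path $W_t$ must stay essentially below the moving boundary $s/h-hY(t)/2$. The cheapest such path is straight until it touches the boundary tangentially, and then follows it. Its action is (12).

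### The UNSAT phase

For $\mu=1/2$ the combination $a=Ah$ is dimensionless. Let $f_a(z)$ be the solution of (4) at $t=1$, $x=z$, for $y=a/\sqrt t$ and $g=x_+$. By scale invariance it satisfies $f''+af'^2+zf'=f$. Let $\lambda(a)$ be the lowest eigenvalue of

$$H_a=-\frac{d^2}{dz^2}+\frac{z^2}4-\frac12+af_a(z).\tag{13}$$

**Result 3.** *Let $\mu=\frac12$. For each fixed $h>0$, as $s\to0$,*

$$\mathcal R(s,h)=s^{\lambda(Ah)+o(1)},\qquad\mathcal P(s,h)=s^{-1+\lambda(Ah)+o(1)}.\tag{14}$$

*The function $\lambda$ is continuous and strictly increasing, and*

$$\lambda(a)=\frac a{\sqrt\pi}+\frac{a^2}\pi\Big[4-2\sqrt3+\log\frac{2+\sqrt3}4\Big]+o(a^2)\qquad(a\to0),\tag{15}$$

$$\lambda(a)=\frac{a^2}4+\omega\Big(\frac a2\Big)^{2/3}-\frac12+O(a^{-2/3})\qquad(a\to\infty),\tag{16}$$

*where $-\omega\approx-1.0188$ is the first zero of the derivative of the Airy function.*

The avalanche exponent is therefore $\tau=1-\lambda(Ah)$. The linear term in (15) is the small correction noted in [5]. Beyond that order, (7) gives $a\langle(\sqrt2Z+2a)_+\rangle$ in place of $\lambda$. Its second coefficient is 1 instead of 0.1485, and at large $a$ it is too large by a factor 8. The exponent $\tau$ changes sign at a unique value $a_c$, above which the divergence at small jumps becomes a pseudogap.

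There is an independent check, which plays no part in the proofs. After a shift of $z$ and a ground-state transformation, the eigenvalue problem (13) with $\lambda=1$ is the equation for the local fields in Pankov's scaling solution of the SK model [15]. His numerical constant $0.4108$ plays the role of $a^2/4$, which gives $a_c\approx1.282$. At this point the two terms of (15) add up to $0.97$, whereas (7) gives $3.3$.

## 5. Histograms of single samples

The distributions above are averages over samples. In a simulation one strains the system in many small steps and pools the jumps. It is not obvious that one sample suffices, since RSB observables are often not self-averaging.

Let one sample be strained from 0 to 1 in $n$ steps of size $\delta=1/n$. Let $D_j$ be the jump in step $j$, defined as in (2) but starting from the ground state at strain $j\delta$. Let $\mathcal N(s)$ be the number of steps with $D_j>s$. By stationarity, $\langle\mathcal N(s)\rangle=n[1-\mathcal R(s,\delta)]$.

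**Result 4.** *Let $\frac12<\mu<1$. For every $c>0$,*

$$\sup_{0<s\le\delta^{1+c}}\Big\langle\Big|\frac{\mathcal N(s)}{\langle\mathcal N(s)\rangle}-1\Big|\Big\rangle\to0\qquad(\delta\to0).\tag{17}$$

At jamming, the cumulative histogram of a single sample therefore reproduces $F_\mu$, and it follows the power law for $\delta^{3+\theta}\ll s\le\delta^{1+c}$. The range is nearly optimal, because the expected count stays bounded when $s$ is of order $\delta$.

## 6. Consequences for the shear modulus

It was shown in [5] that the modulus has a finite mean and a divergent variance. We can now say what a typical sample does. The stress change $\Delta\Sigma=D'(h)$ has mean $hY(1)$ at every strain. By convexity,

$$D(h)/h\le\Delta\Sigma\le D(2h)/h .$$

Result 2(a) then shows that at jamming $\Delta\Sigma/h^{2+\theta}$ stays away from 0 and $\infty$ in probability as $h\to0$. The avalanche contribution $\Delta\Sigma/h$ to the modulus thus vanishes as $h^{1+\theta}$ in a typical sample, while its mean is constant.

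## 7. Summary and conclusions

We have obtained the exact law of the static response of a Derrida-Ruelle cascade, for any Parisi function and any set of strains. The one-avalanche theory describes the rare large jumps. The typical and the small jumps depend on the correlations between avalanches, which determine the scaling function and the cutoff at jamming and the running exponent in the UNSAT phase.

We have not derived the cascade or the exponent $\mu$ from a Hamiltonian of spheres, and our results concern ground states rather than dynamics. The agreement between static and dynamic avalanches rests so far mainly on the exponent $\tau$. Measuring $F_\mu$ or $\lambda(a)$ would give a sharper test.

## Appendix: calculations

We write $C$ for constants that may change from line to line, and $B(t)=hY(t)/2$.

### A.1 Bounds on the Parisi equation

For a step function $y$ and $t\in(t_{i-1},t_i]$, the solution of (4) is

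$$\Phi_g(t,x)=y_i^{-1}\log\big\langle\exp\big[y_i\Phi_g(t_{i-1},x+\sqrt{t-t_{i-1}}\,Z)\big]\big\rangle.\tag{A1}$$

This recursion preserves monotonicity, convexity (by Hölder's inequality) and the Lipschitz constant $L$ of $g$. By the maximum principle, $\Phi_g$ increases with $g$ and with $y$, and replacing $y$ by $\tilde y$ changes it by at most $\frac12L^2\int_0^t|y-\tilde y|$. This defines $\Phi_g$ for every integrable $y$.

For $g=hx_+$ we have

$$h\max\big\{\langle(x+\sqrt tZ)_+\rangle,\ (x+B)_+\big\}\le\Phi(t,x)\le h\langle(x+B+\sqrt tZ)_+\rangle,\tag{A2}$$

$$\Phi(t,x)\le y(t)^{-1}\log\big(1+e^{y(t)h(x+B)}\big).\tag{A3}$$

The lower bounds follow by comparison with $y=0$, with $g=0$ and with $g=hx$. The upper bound in (A2) solves $\partial_t\Psi=\frac12(\Psi''+hy\Psi')$, and it is a supersolution of (4) because $0\le\Psi'\le h$. The right side of (A3) solves (4) when $y$ is constant. It can only increase when $y$ decreases, so it too is a supersolution.

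We shall use $z-x\le z^2/4x$ for $x>0$. Together with $\int_{(0,\epsilon]}t\,\nu(dt)\le Y(\epsilon)$, it gives

$$h\int_{(0,\epsilon]}\nu(dt)\big\langle(\sqrt{2t}Z+B(t)-x)_+\big\rangle\le\frac{hY(\epsilon)}x\qquad\text{if }B(\epsilon)\le x/2.\tag{A4}$$

### A.2 Result 1 for finite cascades

We first recall the classical link between cascades and (4) [10,12]. For a node at height $t_i$, let $m_i(x)=\min_\beta[U_\beta-g(x+\Sigma_\beta)]$ over its leaves, with energies and stresses measured from that node. Then

$$\mathrm{Prob}[m_i(x)>z]=\exp\big(-\kappa_ie^{y_i[z+\Phi_g(t_i,x)]}\big),$$

where $\kappa_i$ does not depend on $g$ or $x$. To see this, note that the number of children that yield a value below $z$ is Poisson with mean $y_i^{-1}e^{y_iz}\langle e^{-y_im_{i-1}(x+\xi)}\rangle$. For $i=1$ we have $m_0=-g$. For $i>1$, by induction, $m_{i-1}(x')$ is distributed as $-\Phi_g(t_{i-1},x')+y_{i-1}^{-1}\log(\mathcal E/\kappa_{i-1})$, where $\mathcal E$ is a unit exponential variable. The moment $\langle\mathcal E^{-y_i/y_{i-1}}\rangle$ is finite because $y_i<y_{i-1}$, and (A1) completes the induction.

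Now choose a Lipschitz function $g_i\ge0$ for each height. Call a leaf $\alpha$ *stable* if

$$U_\beta-U_\alpha\ge g_i(\Sigma_\beta-\Sigma_\alpha)$$

for every $i$ and every $\beta$ at distance $t_i$ from $\alpha$. Only the ground state can be stable. The probability that it is stable therefore equals the mean number of stable leaves.

We compute this mean with the Mecke formula [16], applied once per level. It tells us to integrate over the increments $(u_i,\xi_i)$ along the path from the root to $\alpha$, while the other children of each ancestor form an independent copy of the original Poisson process.

Let $z_i=u_1+\dots+u_i$ be the energy of $\alpha$ relative to its ancestor at height $t_i$. Let $W_{t_i}=-(\xi_1+\dots+\xi_i)$ be the stress of that ancestor relative to $\alpha$. The constraint at height $t_i$ is $m_i(W_{t_i})\ge z_i$, with $g=g_i$. Since $\sum_iy_iu_i=\sum_i\nu_iz_i$, the mean number of stable leaves is

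$$\Big\langle\prod_{i=1}^k\int dz_i\,e^{\nu_iz_i}\exp\big(-\kappa_ie^{y_i[z_i+\Phi_{g_i}(t_i,W_{t_i})]}\big)\Big\rangle .$$

Each integral converges because $\nu_i>0$. Shifting $z_i$ shows that it equals a constant times $e^{-\nu_i\Phi_{g_i}}$. The product of the constants is 1, since the ground state is stable when all the $g_i$ vanish. Hence

$$\mathrm{Prob}[\text{gs is stable}]=\Big\langle\exp\Big[-\sum_i\nu_i\Phi_{g_i}(t_i,W_{t_i})\Big]\Big\rangle.\tag{A5}$$

Taking all the $g_i$ equal to $g$ gives (5).

For a set $J$ of heights, let $D_J$ be the maximum in (2) restricted to gs and to the states whose distance from gs lies in $J$. Taking $g_i=0$ outside $J$, and using $1-e^{-v}\le v$ and (A2), we also get

$$\mathrm{Prob}[D_J(h)>s]\le h\int_J\nu(dt)\big\langle(\sqrt{2t}Z+B(t)-s/h)_+\big\rangle.\tag{A6}$$

### A.3 The full-RSB limit and general properties

Let step functions converge to $y$ in $L^1$, and fix a small $\epsilon$ that is not an atom of $\nu$. If only the states at distance larger than $\epsilon$ are constrained, (A5) converges, because on $(\epsilon,1]$ the measures converge weakly and $\Phi_g$ converges uniformly. By (A6) and (A4), the other states change the probability by at most $Y(\epsilon)\sum_jh_j^2/s_j$ in the limit. This vanishes with $\epsilon$, so the joint distribution functions converge to (5).

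Equation (3) gives tightness, so the convex functions $D$ converge in law, locally uniformly. The second difference of $D$ with step $\eta$ has mean at most $\eta^2Y(1)$. The limit therefore has almost surely no kink at any given strain, and the slopes there converge too. Equation (3) survives in the limit, because $0\le D(h)\le hD'(h)$ and $D'(h)$ is a difference of two Gaussian variables.

*Log-concavity.* Since $\Phi$ is convex, for finite $k$ formula (6) is the integral of a function that is jointly log-concave in $s$ and the $W_{t_i}$. By Prékopa's theorem [17], such an integral is log-concave in $s$. The property passes to the limit. Where it matters, $\mathcal P$ denotes the right derivative.

*The probability of not jumping.* Formula (6) extends to $s=0$ by monotone convergence. If $\int\sqrt t\,\nu(dt)<\infty$, then $Y(t)\le C\sqrt t$ by (1), and (A2) gives $\langle V\rangle<\infty$. Hence $\mathcal R(0,h)>0$.

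For the converse we use an argument of Jeulin [18]. By (A2),

$$V\ge h\int\nu(dt)\sqrt t\,f_0(W_t/\sqrt t),\qquad f_0(z)=\langle(z+Z)_+\rangle>0 .$$

Suppose that an event $G=\{V\le M\}$ has positive probability. The law of $W_t/\sqrt t$ does not depend on $t$, so $\langle f_0(W_t/\sqrt t)1_G\rangle$ has a positive lower bound independent of $t$. Then $\langle V1_G\rangle\le M$ forces $\int\sqrt t\,\nu(dt)<\infty$.

### A.4 Result 2

In this subsection we measure heights in units of $t_h=(s_h/h)^2$, stresses in units of $\sqrt{t_h}$, and energies in units of $s_h$. Then $h$ becomes 1 and $s$ becomes $u=s/s_h$. The function $y(t)$ becomes $s_hy(t_ht)$. It is at most $Ct^{-\mu}$, and it is asymptotic to $t^{-\mu}$ when $t_ht\to0$. The proofs of (b) and (c) also apply to $y=t^{-\mu}$ on $(0,\infty)$, that is, to $F_\mu$.

*(a)* On any interval $[\eta,1/\eta]$, the measure $\nu$ and the function $\Phi$ converge to those of $y=t^{-\mu}$. By (A4), the heights below $\eta$ contribute at most $C\eta^{1-\mu}/u$ to $\langle V\rangle$. By (A2), those above $1/\eta$ contribute at most

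$$\int_{t>1/\eta}\nu(dt)\,(\sqrt t+B)\le C\eta^{\mu-1/2}.$$

Letting $\eta\to0$ proves (10).

*(b)* Here $u\to\infty$ and $t_hu^2\to0$. Put

$$v=\int\nu(dt)\langle(\sqrt{2t}Z-u)_+\rangle=\frac12\int_u^\infty du'\,\big\langle y(u'^2/2Z^2)\big\rangle\sim\frac{c_\mu}{2\mu-1}\,u^{1-2\mu}.$$

The last step uses dominated convergence and $\frac12\langle(2Z^2)^\mu\rangle=c_\mu$.

By (A2), $V\ge V_0=\int\nu(dt)\sqrt t\,f_0\big((W_t-u)/\sqrt t\big)$, and $\langle V_0\rangle=v$. Minkowski's inequality gives

$$\langle V_0^2\rangle^{1/2}\le C\int\nu(dt)\sqrt t\,e^{-u^2/8t}=O(v).$$

Hence $1-\mathcal R\ge v-O(v^2)$.

In the other direction, $B(t)\le u/2$ for $t\le u^2$. The upper bound in (A2) then gives

$$\langle V\rangle-v\le\int\nu(dt)\,B\,\mathrm{Prob}[\sqrt{2t}Z>u-B]\le C\int\nu(dt)\,t^{1-\mu}e^{-u^2/16t}=O(v^2).$$

Thus $-\log\mathcal R\sim v$. Since $-\log\mathcal R$ is convex, its derivative lies between the difference quotients formed with $u(1\pm\eta)$. The asymptotic relation may therefore be differentiated, and this gives (11).

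*(c)* Let $b=y/2$, so that $B(t)=\int_0^tb$. For small $u$ define $t_*$ by

$$B(t_*)-t_*b(t_*)=u .$$

The left side is continuous and increasing near 0. Put $\bar b(t)=b(\max(t,t_*))$ and $I=\frac12\int\bar b^2dt$. As $u\to0$,

$$u\sim\frac{\mu}{2(1-\mu)}t_*^{1-\mu},\qquad I\sim\frac{\mu}{4(2\mu-1)}t_*^{1-2\mu}\sim K_\mu u^{-\zeta}.$$

By (A2), the inequality $z_+\ge z/2$ and Fubini's theorem,

$$V\ge\frac12\int_{t\ge t_*}\nu(dt)\,[W_t+B(t)-u]=\int\bar b\,dW+\int\bar b\,b\,dt-u\,b(t_*)=\int\bar b\,dW+2I.$$

The stochastic integral is Gaussian with variance $2I$, so $\mathcal R\le e^{-I}$.

For the opposite bound we give $W$ the drift $-\bar b$. This change of measure has relative entropy $I$. Jensen's inequality and (A2) give

$$-\log\mathcal R\le I+\int\nu(dt)\big\langle(\sqrt{2t}Z-\ell(t))_+\big\rangle,\qquad\ell(t)=u+\int_0^t(\bar b-b).$$

The function $\ell$ decreases from $u$ to 0 on $[0,t_*]$ and then vanishes. For a small fixed $\eta$ we have $\ell\ge u-B\ge u/2$ on $t\le\eta t_*$. As in (A4), this range contributes at most $Y(t_*)/u=O(1)$. The rest contributes at most $\int_{t>\eta t_*}\sqrt t\,\nu(dt)=O(\sqrt I)$.

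Hence $-\log\mathcal R=I+O(\sqrt I)$. Convexity again allows us to differentiate. So $s_h\mathcal P/\mathcal R$ is asymptotic to a power of $u$, and (12) holds for the density as well.

### A.5 Result 3

For $y=A/\sqrt t$, scale invariance gives $\Phi(t,x)=h\sqrt t\,f_a(x/\sqrt t)$. The process $X_r=e^{-r}W_{e^{2r}}$ is a stationary Ornstein-Uhlenbeck process with generator $\partial_z^2-z\partial_z$, and

$$\nu(dt)\,\Phi(t,W_t)=af_a(X_r)\,dr\qquad(t=e^{2r}).$$

The operator $-\partial_z^2+z\partial_z+af_a$ is unitarily equivalent to $H_a$, and its ground state is positive. By the Feynman-Kac formula,

$$\Big\langle\exp\Big[-a\int_0^Tf_a(X_r)\,dr\Big]\Big\rangle\asymp e^{-\lambda(a)T},\tag{A7}$$

where $\asymp$ means that the ratio lies between two positive constants.

Section A.1 gives $0\le f_{a'}-f_a\le a'-a$ for $a'>a$. The variational principle then gives

$$\lambda(a)<\lambda(a')\le(a'/a)\lambda(a)+a'(a'-a),$$

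so $\lambda$ is continuous and strictly increasing.

*Proof of (14).* Assume (9) and put $x=s/h$. Given $\eta>0$, there is an interval $(0,\epsilon]$ on which $\nu$ and $y$ lie between the pure power laws of amplitudes $A(1\pm\eta)$. Split $V=V_1+V_2+V_3$ according to the ranges $t\le x^2$, $x^2<t\le\epsilon$ and $t>\epsilon$.

The function $\Phi$ is increasing and $h$-Lipschitz in its second argument. Removing the shift $x$ therefore changes $V_2$ by at most $hx\,y(x^2)=O(1)$. By (A7), up to constant factors, $\langle e^{-V_2}\rangle$ lies between $x^{\lambda(a(1+\eta))}$ and $x^{\lambda(a(1-\eta))}$. This bounds $\mathcal R$ from above.

The three terms are increasing functions of the increments of $W$. Harris's inequality [19], that such functions are positively correlated, gives

$$\mathcal R\ge\langle e^{-V_1}\rangle\langle e^{-V_2}\rangle\langle e^{-V_3}\rangle\ge e^{-\langle V_1\rangle-\langle V_3\rangle}\langle e^{-V_2}\rangle .$$

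The mean of $V_3$ is bounded. Using $B\le C\sqrt t$ and $z-x\le z^2/4x$, we also have $\langle V_1\rangle\le CY(x^2)/x=O(1)$. Letting $\eta\to0$ proves the first part of (14).

The second part follows from the concavity of $\log\mathcal R$, which gives

$$\frac{\log\mathcal R(s^{1-\eta})-\log\mathcal R(s)}{s^{1-\eta}}\le\frac{\mathcal P(s)}{\mathcal R(s)}\le\frac{-2\log\mathcal R(s/2)}{s}.$$

*Small $a$.* Duhamel's formula for (4) reads

$$f_a(z)=f_0(z)+\frac a2\int_0^1\frac{dt}{\sqrt t}\Big\langle f_a'\Big(\frac{z+\sqrt{1-t}\,Z}{\sqrt t}\Big)^2\Big\rangle .$$

By convexity $f_a'\to f_0'$, so $(f_a-f_0)/a$ converges boundedly to a function $f^{(1)}$. Second-order perturbation theory gives

$$\lambda=a\langle f_0(Z)\rangle+a^2\Big[\langle f^{(1)}(Z)\rangle-\int_0^\infty\mathrm{Cov}\big(f_0(X_0),f_0(X_r)\big)\,dr\Big]+o(a^2).$$

Here $\langle f_0(Z)\rangle=1/\sqrt\pi$. The average in Duhamel's formula becomes the probability that two Gaussians of correlation $1-t/2$ are both positive. With $t=p^2$,

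$$\langle f^{(1)}(Z)\rangle=\int_0^1\Big[\frac12-\frac1\pi\arcsin\frac p2\Big]dp=\frac13+\frac{2-\sqrt3}\pi .$$

The covariance is that of the positive parts of two Gaussians with variance 2 and correlation $\rho=e^{-r}/2$. Its integral is

$$\frac1\pi\int_0^{1/2}\Big[\frac{\sqrt{1-\rho^2}-1}\rho+\frac\pi2+\arcsin\rho\Big]d\rho=\frac13+\frac1\pi\Big[\sqrt3-2-\log\frac{2+\sqrt3}4\Big].$$

Subtracting gives (15).

*Large $a$.* Put $z=x-a$. By (A2) and (A3), $af_a=ax_++e(x)$ with $0\le e(x)\le\log(1+e^{-a|x|})$. Therefore

$$H_a=\frac{a^2}4-\frac12+\Big[-\frac{d^2}{dx^2}+\frac a2|x|\Big]+\frac{x^2}4+e(x).$$

The operator in brackets has lowest eigenvalue $\omega(a/2)^{2/3}$, and its ground state is an Airy function of width $a^{-1/3}$. The last two terms are nonnegative, and their averages in that state are $O(a^{-2/3})$. The variational principle gives (16).

### A.6 Result 4

We show that distant steps take place in different clusters and are then independent. The argument is in the spirit of the mixing bounds of Dombry and Eyi-Minko for max-stable fields [20].

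*Scales.* We may take $c<1/(2\mu-1)$. Put

$$x=\max(s,s_\delta)/\delta,\qquad w=x^{-(2\mu-1)/4},\qquad\epsilon=x^2w,\qquad r=w\,\epsilon^{\mu-1/2}.$$

Then $w$ is at least a positive power of $1/\delta$, and $\epsilon\to0$. Also $\delta\le r\le w^2x^{2\mu-1}=w^{-2}$ for small $\delta$. By Section A.4, parts (a) and (b),

$$p\equiv1-\mathcal R(s,\delta)\asymp\delta x^{1-2\mu},\qquad np\asymp w^4 .$$

We call a quantity *negligible* if it is smaller than every power of $\delta$. We work with finite cascades that have $\epsilon$ among their heights, and let $k\to\infty$ at fixed $\delta$. The bounds below converge by Section A.3.

*Clusters.* A cluster is a subtree rooted at height $\epsilon$. Its *shape* is that subtree, with energies measured from its lowest state and stresses measured from its root. Replace the energy of each cluster's root by that of its lowest state. This translates the points of a Poisson process of exponential intensity, which only reweights the law of the shape. The shapes are therefore independent and identically distributed marks, independent of the cluster minima and of the root stresses. By stationarity the same holds at every strain.

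Let $\mathcal C_j$ be the cluster that contains the ground state at strain $j\delta$. Let $G_j$ be the event that the jump in step $j$, restricted to $\mathcal C_j$, exceeds $s$, and let $p_\epsilon$ be its probability. Clearly $G_j$ implies $D_j>s$. By (A6) with $J=(\epsilon,1]$,

$$0\le p-p_\epsilon\le C\big(\delta\epsilon^{1/2-\mu}+\delta^2\epsilon^{1-2\mu}\big)=O(p\,w^{1/2-\mu}).$$

It is thus enough to show that $\sum_j1_{G_j}$ has variance $o(n^2p^2)$.

*Leaving a cluster.* Fix $\beta$ with $1<\beta<\min\{\frac32,\frac1{2\mu-1}\}$. For $r\le h\le1$ put

$$w_h=h\epsilon^{1/2-\mu}\ge w,\qquad z=h\sqrt\epsilon\,w_h^\beta .$$

Then $B(\epsilon)\le Cw_h\sqrt\epsilon\le z/2h$. Using $\langle(\sqrt{2t}Z-x')_+\rangle\le\sqrt t\,e^{-x'^2/4t}$ in (A6), we find

$$\mathrm{Prob}[D_{(0,\epsilon]}(h)>z]\le Cw_h\exp(-w_h^{2\beta}/32),\tag{A8}$$

which is negligible. Moreover $z/s_h\le Cw^{\beta-1/(2\mu-1)}$, so $\mathcal R(z,h)$ is negligible by Result 2(c).

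If the ground state at strain $h$ is still in $\mathcal C_0$, then $D(h)=D_{(0,\epsilon]}(h)$. Hence $\pi_j=\mathrm{Prob}[\mathcal C_j=\mathcal C_0]$ is negligible for $r\le|j|\delta\le1$.

*Decoupling.* Let $G_j'$ be defined like $G_j$, but using the lowest cluster at strain $j\delta$ among those other than $\mathcal C_0$. This event does not involve the shape of $\mathcal C_0$, so it is independent of $G_0$. It coincides with $G_j$ when $\mathcal C_j\ne\mathcal C_0$. The cluster it uses is either the lowest or the second lowest at strain $j\delta$, and the shapes of these two have the same law. Therefore

$$\mathrm{Prob}[G_0\cap G_j]\le p_\epsilon\min(2p_\epsilon,\ p_\epsilon+\pi_j)+\mathrm{Prob}\big[G_0\cap G_j\cap\{\mathcal C_j=\mathcal C_0\}\big].\tag{A9}$$

For $|j|\delta\ge r$ the right side is at most $p_\epsilon^2+2\pi_j$.

*Nearby steps.* Let $M$ be the number of steps with $|j|\delta<r$ in which $G_j$ occurs and $\mathcal C_j=\mathcal C_0$. If $s\le s_\delta$, then $M\le2nr+1\le Cw^2$.

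If $s>s_\delta$, the slope of the convex function $D_{(0,\epsilon]}$ grows by more than $s/\delta=x$ across each such step. These steps lie in $[-2r,2r]$, so

$$Mx\le\frac{D_{(0,\epsilon]}(4r)+D_{(0,\epsilon]}(-4r)}{2r}.$$

By (A8), the right side is at most $C\sqrt\epsilon\,w^\beta\le Cxw^2$, except with negligible probability. In both cases $\langle1_{G_0}M\rangle\le Cw^2p$.

Summing (A9) over all pairs of steps and using stationarity, we obtain

$$\frac{\mathrm{Var}\big(\sum_j1_{G_j}\big)}{(np)^2}\le C\Big(r+\frac{w^2}{np}\Big)+\text{negligible terms}=O(w^{-2}).$$

This proves (17).
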